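\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Condition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\Cn}{\mathbb{C}^n}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bet}{\boldsymbol{\eta}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\hb}{\widehat{\mathfrak{b}}}
\newcommand{\ha}{\widehat{\mathfrak{a}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cs}{\check{c}_*}
\newcommand{\LG}{\Lambda_G}
\newcommand{\tLG}{\widetilde{\Lambda}_G}
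\newcommand{\tO}{\widetilde{\Omega}}
\newcommand{\Rea}{\operatorname{Re}}

\begin{document}

\title[Approximation with corrector for parabolic systems]
{A short proof of the $L_2(\mathbb{R}^d)$-approximation with corrector
for periodic parabolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cB_\eps$, $0<\eps\leqslant1$, be a positive definite matrix elliptic
operator of second order in $L_2(\Rd;\Cn)$, with unbounded lower order terms
and with coefficients periodic in $\bx/\eps$. Yu.~M.~Meshkova approximated
$e^{-\cB_\eps s}$ in the $(L_2\to L_2)$-norm with error $O(\eps^2)$, using a
three-term corrector. We prove her theorem with the same corrector and the
same dependence of the error on time. The proof needs no analytic
perturbation theory and no earlier homogenization estimates. It rests on one
energy inequality on the cell and on Duhamel's formula.
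\end{abstract}

\maketitle

\section*{Introduction}

This paper concerns operator error estimates in homogenization of periodic
differential operators (DO's); for the general theory, see the books
\cite{BeLP,ZhKO}. Our purpose is to give an elementary and self-contained
proof of the main theorem of \cite{M2}.

\subsection{Problem setting}
In $L_2(\Rd;\Cn)$, take the DO
\begin{equation}\label{0.1}
\widehat{\cB}_\eps=b(\bD)^*g^\eps b(\bD)
+\sum_{j=1}^d\bigl(a_j^\eps D_j+D_j(a_j^\eps)^*\bigr)+\cQ^\eps+\lambda I .
\end{equation}
The coefficients are periodic with respect to a lattice $\Gamma$, and
$\varphi^\eps(\bx):=\varphi(\bx/\eps)$. The matrix $g$ is bounded and
uniformly positive definite, the $a_j$ may be unbounded, and $\cQ$ may be a
measure. The number $\lambda$ makes the operator positive definite. The exact
hypotheses are listed in \S\ref{S3}. The question is how the solution of
\begin{equation}\label{0.2}
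G^\eps\partial_s\bu_\eps=-\widehat{\cB}_\eps\bu_\eps,\quad s>0;\qquad
G^\eps\bu_\eps|_{s=0}=\boldsymbol{\phi}\in L_2(\Rd;\Cn),
\end{equation}
behaves for small $\eps$. Here $G=(ff^*)^{-1}$, where $f$ is periodic and
$f,f^{-1}\in L_\infty$. The solution operator is
$f^\eps e^{-\cB_\eps s}(f^\eps)^*$, where
$\cB_\eps=(f^\eps)^*\widehat{\cB}_\eps f^\eps$.

\subsection{Main results}
We prove that, for $0<\eps\leqslant1$ and $s\geqslant0$,
\begin{equation}\label{0.3}
\bigl\|f^\eps e^{-\cB_\eps s}(f^\eps)^*-f_0e^{-\cB^0s}f_0-\eps\cK_\eps(s)
\bigr\|_{L_2(\Rd)\to L_2(\Rd)}
\leqslant C\eps^2(s+\eps^2)^{-1}e^{-\cs s/2}.
\end{equation}
Here $f_0$ is a constant matrix, $\cB^0$ is the \textit{effective operator},
and $\cK_\eps(s)$ is the \textit{corrector}. The corrector contains a
smoothing operator, which can be dropped for $s\geqslant\eps^2$. These two
assertions form Theorem~\ref{Main} below. The result is due to
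Yu.~M.~Meshkova \cite[Theorem~10.2]{M2}, and we keep her class of
coefficients, her corrector, and her exponent $\cs$. What is new is the proof.

\subsection{Survey on operator error estimates}
For $\mathcal{A}_\eps=b(\bD)^*g^\eps b(\bD)$, M.~Sh.~Birman and T.~A.~Suslina
approximated the resolvent with error $O(\eps)$ in \cite{BSu1} and with error
$O(\eps^2)$ in \cite{BSu2}. Their spectral approach combines the
Floquet--Bloch decomposition with analytic perturbation theory. The
corresponding estimates for $e^{-\mathcal{A}_\eps s}$ are due to Suslina
\cite{Su04} and E.~S.~Vasilevskaya \cite{V}. Lower order terms were included
by Suslina \cite{Su10,Su13,Su14} for the resolvent and by Meshkova
\cite{M1,M2} for the exponential. The argument of \cite{M2} starts from the
threshold approximations of \cite{Su10,Su13} and the first order estimate of
\cite{M1}. We know of no other proof of \eqref{0.3} in this generality.

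The shift method was applied to parabolic equations by V.~V.~Zhikov and
S.~E.~Pastukhova \cite{ZhP}. For scalar equations, Pastukhova used it to reach
the order $\eps^2$ for the resolvent \cite{P1} and for the inhomogeneous
Cauchy problem in the norm of $L_2(\Rd\times(0,T))$ \cite{P2}. The note
\cite{M3} gives a short derivation of the $O(\eps)$-estimates for
$e^{-\mathcal{A}_\eps s}$ by contour integration, taking two-parameter
resolvent estimates as known. Resolvent problems on the Floquet--Bloch fibers
are treated by variational and asymptotic methods in \cite{CKS,LZ}.

\subsection{The method of investigation}
As in \cite{BSu1,M2}, scaling and the Gelfand transformation lead to an
operator $B$ on the cell. It depends on the quasi-momentum $\bk$ and on
$\eps$, and $B\geqslant\cs\tau^2$, where $\tau^2=|\bk|^2+\eps^2$. Let $J$ map
a vector of $\Cn$ to the corresponding first order two-scale ansatz, and let
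$H$ be the $(n\times n)$-matrix of the form of $B$ on the range of $J$. A
single energy inequality gives
\[
\|(I-JJ^*)B^{-1}\|\leqslant C,\qquad \|J^*-HJ^*B^{-1}\|\leqslant C\tau^2 .
\]
The second bound means that $R=HJ^*B^{-1}$ is close to $J^*$ and satisfies
$RB-HR=O(\tau^4)$ \textit{in the operator norm}. Duhamel's formula then shows
that $e^{-Bs}$ is close to $Je^{-Hs}J^*$. The matrix $H$ is an explicit
polynomial in $(\bk,\eps)$: its quadratic part is the effective symbol, and
its cubic part produces the third term of the corrector.

The argument is uniform over the whole Brillouin zone and covers $f\neq
\mathbf{1}_n$ from the start. The smoothing operator is removed by summing a
Gaussian series, so multiplier theorems for the cell solutions are not needed.

Several ingredients are borrowed. The parameter $\tau$ comes from
\cite{Su10}. Splitting a fiber into the kernel of the unperturbed form and a
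coercive complement is familiar from the resolvent problem; cf.\ \cite{CKS}.
The passage from an elliptic Galerkin estimate to a parabolic one with the
factor $s^{-1}$ is modelled on the nonsmooth data estimates of finite element
theory \cite{BSTW}, \cite[Chapter~3]{Th}. The operator $R^*=B^{-1}JH$ is one
step of the classical inverse iteration. No result of these works is used in
the proof.

\subsection{The structure of the paper}
Chapter~1 (\S\S\ref{S1}, \ref{S2}) contains the abstract estimate, which is
the core of the proof. In Chapter~2 (\S\S\ref{S3}--\ref{S6}), it is applied to
periodic DO's. Chapter~3 (\S\ref{S7}) restores the small period and states the
main theorem.

\subsection{Notation}
We write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for the inner product and
the norm in $\Cn$; for a matrix, $|\cdot|$ is the operator norm and
$\Rea X=(X+X^*)/2$. Next, $\bD=(D_1,\dots,D_d)=-i\nabla$. The letter $C$
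stands for constants that may change from line to line. They depend only on
$C_0$ and $\cs$ in Chapter~1, and only on the data \eqref{data} afterwards.

\section*{Chapter 1. Abstract scheme}

\section{Preliminaries}\label{S1}

\subsection{The operator $B(p)$}
Let $\mathfrak{H}$ be a complex Hilbert space with norm $\|\cdot\|$, and let
$\mathfrak{d}$ be a dense subspace carrying a second norm $\|\cdot\|_1$. On
$\mathfrak{d}$, consider Hermitian forms
\[
\fb(p)=\fb_0+\fb_1(p)+\fb_2(p),\qquad p\in\mathbb{R}^l,\qquad \tau:=|p|,
\]
where $\fb_j(p)$ is a homogeneous polynomial of degree $j$ in $p$. Let
$E,Z(p)\colon\Cn\to\mathfrak{d}$ be linear maps, with $Z(p)$ linear in $p$.
Their adjoints are taken in $\mathfrak{H}$. Finally, let
$\mathcal{P}\subset\mathbb{R}^l\setminus\{0\}$ be a set such that
$t\mathcal{P}\subset\mathcal{P}$ for $0<t\leqslant1$.

\begin{condition}\label{C1}
There are $C_0,\cs>0$ such that the following holds for all
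$p\in\mathcal{P}$, $u,v\in\mathfrak{d}$, and $\bc\in\Cn$.

\noindent $1^\circ$. We have $\tau\leqslant C_0$,
$\|u\|\leqslant C_0\|u\|_1$, and
\[
|\fb_j(p)[u,v]|\leqslant C_0\tau^j\|u\|_1\|v\|_1,\qquad
\|E\bc\|_1\leqslant C_0|\bc|,\qquad \|Z(p)\bc\|_1\leqslant C_0\tau|\bc|.
\]
$2^\circ$. The form $\fb(p)$ is closed, and
$\fb(p)[u,u]\geqslant\cs\tau^2\|u\|^2$. If $E^*u=0$, then
$\|u\|_1^2\leqslant C_0\fb(p)[u,u]$.

\noindent $3^\circ$. We have $E^*E=I$, $E^*Z(p)=0$, and
\[
\fb_0[E\bc,v]=0,\qquad \fb_0[Z(p)\bc,v]+\fb_1(p)[E\bc,v]=0 .
\]
\end{condition}

Let $B(p)$ be the self-adjoint operator of the form $\fb(p)$. From now on we
fix $p\in\mathcal{P}$, usually omit it from the notation, and put
$\gamma:=\cs\tau^2$. Thus $B\geqslant\gamma$.

\subsection{The operator $J$ and the matrices $H$, $L$, $N$}
Put $J:=E+Z$. By $3^\circ$,
\begin{equation}\label{1.1}
\fb[J\bc,v]=\fb_1[Z\bc,v]+\fb_2[J\bc,v],\qquad\text{whence}\qquad
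|\fb[J\bc,v]|\leqslant C\tau^2|\bc|\,\|v\|_1 .
\end{equation}
Define a Hermitian matrix $H$ by $\langle H\bc,\bc'\rangle=\fb[J\bc,J\bc']$.
Since $J^*J=I+Z^*Z\geqslant I$, we have
\begin{equation}\label{1.2}
\gamma\leqslant H\leqslant C\tau^2 .
\end{equation}
Take $v=J\bc$ in the identity \eqref{1.1} and note that
$\fb_1[Z\bc,E\bc]=-\fb_0[Z\bc,Z\bc]$. This gives $H=L+N+M$, where the
Hermitian matrices $L$, $N$, $M$ are defined by
\begin{align}
\langle L\bc,\bc\rangle&=\fb_2[E\bc,E\bc]-\fb_0[Z\bc,Z\bc],\label{L}\\
\langle N\bc,\bc\rangle&=\fb_1[Z\bc,Z\bc]+2\Rea\fb_2[E\bc,Z\bc],\label{N}
\end{align}
and $\langle M\bc,\bc\rangle=\fb_2[Z\bc,Z\bc]$. They are homogeneous
polynomials in $p$ of degrees $2$, $3$, $4$. In particular,
$L(p)=\lim_{t\to+0}t^{-2}H(tp)$. Therefore, \eqref{1.2} and $1^\circ$ yield
\begin{equation}\label{1.5}
L\geqslant\gamma,\qquad |N|\leqslant C\tau^3,\qquad |M|\leqslant C\tau^4 .
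\end{equation}

\section{Approximation of the operator $e^{-B(p)s}$}\label{S2}

\subsection{The energy inequality}

\begin{lemma}\label{Lem}
For every $u\in\operatorname{Dom}B$,
\begin{equation}\label{2.1}
\|u-JJ^*u\|\leqslant C\|Bu\|,\qquad |J^*Bu-HJ^*u|\leqslant C\tau^2\|Bu\| .
\end{equation}
\end{lemma}

\begin{proof}
Put $\bc=E^*u$ and $w=u-J\bc$. Then $E^*w=0$ and
$\tau^2|\bc|\leqslant\tau^2\|u\|\leqslant C\|Bu\|$. By $2^\circ$ and
\eqref{1.1},
\[
C_0^{-1}\|w\|_1^2\leqslant\fb[w,w]=(Bu,w)-\fb[J\bc,w]
\leqslant C\|Bu\|\,\|w\|_1 ,
\]
so that $\|w\|_1\leqslant C\|Bu\|$. Since $J^*u-\bc=Z^*Z\bc+Z^*w$, we also get
$|J^*u-\bc|\leqslant C\|Bu\|$. The first inequality follows, because
$u-JJ^*u=w-J(J^*u-\bc)$. Next,
$\langle J^*Bu-H\bc,\bc'\rangle=\fb[w,J\bc']$ for all $\bc'\in\Cn$. Hence
$|J^*Bu-H\bc|\leqslant C\tau^2\|Bu\|$ by \eqref{1.1}. By \eqref{1.2}, we may
replace $\bc$ by $J^*u$ here.
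\end{proof}

\subsection{Comparison with $e^{-Hs}$}
Let $s\geqslant0$ and $\delta(s):=(1+s)^{-1}e^{-\gamma s/2}$. Since
$(1+s)\tau^2\leqslant C_0^2+s\tau^2$,
\begin{equation}\label{2.2}
(\tau^2+s\tau^4+s^2\tau^6)e^{-\gamma s}\leqslant C\delta(s).
\end{equation}
By the spectral theorem, $\|Be^{-Bs}\|\leqslant s^{-1}e^{-\gamma s/2}$ for
$s>0$. We combine this with the first inequality \eqref{2.1} for
$s\geqslant1$, and use $\|e^{-Bs}\|\leqslant e^{-\gamma s}$ for $s<1$. The
result is
\begin{equation}\label{2.3}
\|(I-JJ^*)e^{-Bs}\|\leqslant C\delta(s).
\end{equation}

Now put $R:=HJ^*B^{-1}$. The second inequality \eqref{2.1} says that
$\|J^*-R\|\leqslant C\tau^2$. On $\operatorname{Dom}B$ we have
$RB-HR=H(J^*-R)$, and the right-hand side has norm at most $C\tau^4$.
Differentiating $e^{-H(s-r)}Re^{-Br}$ in $r$, we find
\[
Re^{-Bs}-e^{-Hs}R=-\int_0^se^{-H(s-r)}H(J^*-R)e^{-Br}\,dr .
\]
Since $B\geqslant\gamma$ and $H\geqslant\gamma$, replacing $R$ by $J^*$ on the
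left gives
\begin{equation}\label{2.4}
\|J^*e^{-Bs}-e^{-Hs}J^*\|\leqslant C(\tau^2+s\tau^4)e^{-\gamma s}.
\end{equation}
From \eqref{2.2}--\eqref{2.4} we conclude that
\begin{equation}\label{2.5}
\|e^{-Bs}-Je^{-Hs}J^*\|
=\bigl\|(I-JJ^*)e^{-Bs}+J(J^*e^{-Bs}-e^{-Hs}J^*)\bigr\|\leqslant C\delta(s).
\end{equation}

\subsection{The corrector}
It remains to expand the matrix exponential. By Duhamel's formula,
\[
e^{-Hs}-e^{-Ls}=-\int_0^se^{-L(s-r)}(N+M)e^{-Hr}\,dr .
\]
Thus $|e^{-Hs}-e^{-Ls}|\leqslant Cs\tau^3e^{-\gamma s}$, by \eqref{1.2} and
\eqref{1.5}. Using this bound under the integral sign, we get
\[
\Bigl|e^{-Hs}-e^{-Ls}+\int_0^se^{-L(s-r)}Ne^{-Lr}\,dr\Bigr|
\leqslant C(s\tau^4+s^2\tau^6)e^{-\gamma s}.
\]
We apply the last estimate to the first term in
\[
Je^{-Hs}J^*=Ee^{-Hs}E^*+Ze^{-Hs}E^*+Ee^{-Hs}Z^*+Ze^{-Hs}Z^* .
\]
In the second and third terms, replacing $H$ by $L$ costs
$Cs\tau^4e^{-\gamma s}$. The fourth term has norm at most
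$C\tau^2e^{-\gamma s}$. By \eqref{2.2}, each of these errors is at most
$C\delta(s)$. Together with \eqref{2.5}, this proves the following theorem.

\begin{theorem}\label{Abs}
Suppose that Condition~\textup{\ref{C1}} holds, and put
\[
K(p,s):=Ze^{-Ls}E^*+Ee^{-Ls}Z^*-\int_0^sEe^{-L(s-r)}Ne^{-Lr}E^*\,dr .
\]
Then, for all $p\in\mathcal{P}$ and $s\geqslant0$,
\[
\|e^{-B(p)s}-Ee^{-L(p)s}E^*-K(p,s)\|\leqslant C(1+s)^{-1}e^{-\cs|p|^2s/2},
\]
where $C$ depends only on $C_0$ and $\cs$.
\end{theorem}

\section*{Chapter 2. Periodic differential operators in $L_2(\Rd;\Cn)$}

\section{The class of operators}\label{S3}

\subsection{Lattices}
Let $\Omega$ be a half-open cell of the lattice $\Gamma\subset\Rd$. Let
$\widetilde\Gamma$ be the dual lattice, and let
$\tO=\{\bk:|\bk|<|\bk-\bet|\text{ for }0\neq\bet\in\widetilde\Gamma\}$ be the
Brillouin zone. This set is bounded and convex, and it contains a ball
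$|\bk|<r_0$. The definition implies that
\begin{equation}\label{3.1}
|\bk+\bet|\geqslant\max\{|\bk|,|\bet|/2\},\qquad
\bk\in\tO,\quad\bet\in\widetilde\Gamma .
\end{equation}
A bar denotes the mean value over $\Omega$.

\subsection{The coefficients}
Our hypotheses are those of \cite[\S4]{M2}. Let $b(\bD)=\sum_jb_jD_j$ with
constant $(m\times n)$-matrices $b_j$, and let
$\alpha_0|\bxi|^2\leqslant b(\bxi)^*b(\bxi)\leqslant\alpha_1|\bxi|^2$ with
$\alpha_0>0$. All other coefficients are $\Gamma$-periodic. The
$(m\times m)$-matrix $g(\bx)>0$ and the $(n\times n)$-matrix $f(\bx)$ are
bounded and have bounded inverses. We put
\[
G:=(ff^*)^{-1},\qquad f_0:=(\overline G)^{-1/2},\qquad
\widehat c_*:=\alpha_0\|g^{-1}\|_{L_\infty}^{-1}.
\]
The $(n\times n)$-matrices $a_j$ belong to $L_\varrho(\Omega)$, where
$\varrho=2$ if $d=1$ and $\varrho>d$ if $d\geqslant2$. By the H\"older
inequality and the compact Sobolev embedding, for each $\nu>0$,
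\begin{equation}\label{3.2}
\sum_j\|a_j^*\bu\|^2_{L_2(\Omega)}\leqslant
\nu\|\bD\bu\|^2_{L_2(\Omega)}+C(\nu)\|\bu\|^2_{L_2(\Omega)},
\qquad\bu\in H^1(\Omega;\Cn).
\end{equation}
The potential $\cQ$ is given by a Borel measure $d\mu$ with values in the
Hermitian $(n\times n)$-matrices. We assume that $|v|^2$ is integrable with
respect to its entries for $v\in H^1(\Rd)$, and that, for
$\bu,\bv\in H^1(\Omega;\Cn)$,
\begin{equation}\label{3.3}
\begin{aligned}
\Bigl|\int_\Omega\langle d\mu\,\bu,\bv\rangle\Bigr|
&\leqslant c_\mu\|\bu\|_{H^1(\Omega)}\|\bv\|_{H^1(\Omega)},\\
\int_\Omega\langle d\mu\,\bu,\bu\rangle
&\geqslant-\widetilde c\,\|\bD\bu\|^2_{L_2(\Omega)}
-\widehat c_0\|\bu\|^2_{L_2(\Omega)},\qquad 0\leqslant\widetilde c<\widehat c_* .
\end{aligned}
\end{equation}
Inside a mean value, $\cQ\,d\bx$ stands for $d\mu$.

\subsection{The operator $\cB(\eps)$}
In this subsection, norms and inner products refer to $L_2(\Rd)$. For
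$\bu\in H^1(\Rd;\Cn)$, put
$\ha[\bu,\bu]=(gb(\bD)\bu,b(\bD)\bu)\geqslant\widehat c_*\|\bD\bu\|^2$ and
\[
\hb(\eps)[\bu,\bu]=\ha[\bu,\bu]+2\eps\Rea\sum_j(D_j\bu,a_j^*\bu)
+\eps^2\int_{\Rd}\langle d\mu\,\bu,\bu\rangle+\lambda\eps^2\|\bu\|^2 .
\]
Summing \eqref{3.2} and \eqref{3.3} over the cells, we see that this form is
bounded on $H^1$. Our only requirement on $\lambda$ is the following.

\begin{condition}\label{C2}
There are $0<\kappa\leqslant1$ and $\beta>0$ such that
\[
\hb(\eps)[\bu,\bu]\geqslant\frac\kappa2\,\ha[\bu,\bu]+\beta\eps^2\|f^{-1}\bu\|^2,
\qquad\bu\in H^1(\Rd;\Cn),\quad0<\eps\leqslant1 .
\]
\end{condition}

The choice of $\lambda$, $\kappa$, $\beta$ made in \cite[Subsection~4.5]{M2}
satisfies this condition. Indeed, let $\kappa=1-\widetilde c/\widehat c_*$. By
\eqref{3.2} and \eqref{3.3}, there are constants $c_0$, $c_4$ such that
\begin{align*}
\int_{\Rd}\langle d\mu\,\bu,\bu\rangle
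&\geqslant-(1-\kappa)\ha[\bu,\bu]-c_0\|f^{-1}\bu\|^2,\\
2\eps\Bigl|\Rea\sum_j(D_j\bu,a_j^*\bu)\Bigr|
&\leqslant\frac\kappa2\,\ha[\bu,\bu]+c_4\eps^2\|f^{-1}\bu\|^2 .
\end{align*}
So Condition~\ref{C2} holds whenever
$\lambda\mathbf{1}_n\geqslant(c_0+c_4+\beta)G(\bx)$, and this is how $\lambda$
and $\beta$ are related in \cite{M2}. As there, we put
\begin{equation}\label{cstar}
c_*:=\widehat c_*\|f^{-1}\|_{L_\infty}^{-2},\qquad
\cs:=\tfrac12\min\{\kappa c_*,2\beta\}.
\end{equation}

The form $\hb(\eps)[f\bu,f\bu]$, defined for $f\bu\in H^1(\Rd;\Cn)$, is closed
and positive definite. \textit{We denote its operator by $\cB(\eps)$.} All
constants below are controlled by
\begin{equation}\label{data}
d,\ m,\ n,\ \varrho,\ \alpha_0,\ \alpha_1,\ \|g^{\pm1}\|_{L_\infty},\
\|f^{\pm1}\|_{L_\infty},\ \|a_j\|_{L_\varrho(\Omega)},\ c_\mu,\ \lambda,\
\kappa,\ \beta,\ \Gamma .
\end{equation}

\section{Incorporation of the operators $\cB(\bk,\eps)$ into the abstract
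scheme}\label{S4}

\subsection{The direct integral}
Let $\mathfrak{H}=L_2(\Omega;\Cn)$ \textit{with the normalized measure}
$|\Omega|^{-1}d\bx$. In this section, $\|\cdot\|$ and $(\cdot,\cdot)$ refer to
that measure. Let $\widetilde H^1$ be the space of periodic
$H^1_{\mathrm{loc}}$-functions with values in $\Cn$. We use the standard
properties of the Gelfand transformation
\[
(\mathcal{U}\bv)(\bk,\bx)=|\Omega|^{1/2}|\tO|^{-1/2}
\sum_{\mathbf{a}\in\Gamma}e^{-i\langle\bk,\bx+\mathbf{a}\rangle}\bv(\bx+\mathbf{a}).
\]
It maps $L_2(\Rd;\Cn)$ unitarily onto $L_2(\tO;\mathfrak{H})$, and
$H^1(\Rd;\Cn)$ onto $L_2(\tO;\widetilde H^1)$. It commutes with multiplication
by periodic functions. It turns a Fourier multiplier $h(\bD)$ into
$h(\bD+\bk)$, which acts on the $\bet$-th Fourier coefficient as
$h(\bk+\bet)$.

The function $e^{i\langle\bk,\bx\rangle}\mathcal{U}\bv$ is a Fourier series in
$\bk$ with coefficients in $H^1(\Omega)$. Parseval's identity for this series
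applies to every bounded form on $H^1(\Omega)$, including the one given by
$d\mu$. Hence
\begin{equation}\label{4.1}
\hb(\eps)[\bv,\bv]=\int_{\tO}
\hb(\bk,\eps)[(\mathcal{U}\bv)(\bk,\cdot),(\mathcal{U}\bv)(\bk,\cdot)]\,d\bk ,
\end{equation}
where $\hb(\bk,\eps)=\hb_0+\hb_1+\hb_2$ is given on $\widetilde H^1$ by
\begin{align*}
\hb_0[\bu,\bu]&=(gb(\bD)\bu,b(\bD)\bu),\\
\hb_1[\bu,\bu]&=2\Rea(gb(\bD)\bu,b(\bk)\bu)+2\eps\Rea\sum_j(D_j\bu,a_j^*\bu),\\
\hb_2[\bu,\bu]&=(gb(\bk)\bu,b(\bk)\bu)+2\eps\Rea\sum_jk_j(\bu,a_j^*\bu)
+\eps^2\,\overline{\langle(\cQ+\lambda)\bu,\bu\rangle}.
\end{align*}
Apply Condition~\ref{C2} to $\mathcal{U}\bv=\chi(\bk)\bu(\bx)$, where $\chi$
is the indicator of a small ball, and shrink the ball. By continuity in $\bk$,
for all $\bk\in\tO$ and $0<\eps\leqslant1$ we obtain
\begin{equation}\label{4.2}
\hb(\bk,\eps)[\bu,\bu]\geqslant
\frac\kappa2\,\widehat c_*\|(\bD+\bk)\bu\|^2+\beta\eps^2\|f^{-1}\bu\|^2 .
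\end{equation}
Fourier series and \eqref{3.1} show that
\begin{equation}\label{4.3}
\|(\bD+\bk)\bu\|\geqslant\max\{|\bk|\,\|\bu\|,\tfrac12\|\bD\bu\|\}.
\end{equation}
So the form $\hb(\bk,\eps)[f\bu,f\bu]$ is closed on $f^{-1}\widetilde H^1$.
Let $\cB(\bk,\eps)$ be its operator. By \eqref{4.1},
$\mathcal{U}\cB(\eps)\mathcal{U}^{-1}$ is the direct integral of the operators
$\cB(\bk,\eps)$ over $\tO$.

\subsection{The cell problems}
Let $\bv\in\widetilde H^1$ and $\overline{G\bv}=0$. Then $f^{-1}\bv$ is
orthogonal to $f^{-1}\overline\bv$, so that
$\|f^{-1}\bv\|\leqslant\|f^{-1}(\bv-\overline\bv)\|$. By the Poincar\'e
inequality,
\begin{equation}\label{4.4}
\|\bv\|_{H^1(\Omega)}\leqslant C\|\bD\bv\|\qquad\text{if }\overline{G\bv}=0 .
\end{equation}
Define periodic matrices $\LG$ and $\tLG$, of sizes $n\times m$ and
$n\times n$, as the weak solutions of
\begin{equation}\label{cell}
\begin{aligned}
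b(\bD)^*g\,(b(\bD)\LG+\mathbf{1}_m)&=0,&\qquad\overline{G\LG}&=0,\\
b(\bD)^*g\,b(\bD)\tLG+\sum_jD_ja_j^*&=0,&\qquad\overline{G\tLG}&=0 .
\end{aligned}
\end{equation}
Constant test functions satisfy the weak equations trivially. Hence, by
\eqref{4.4} and the Lax--Milgram lemma, the solutions exist, are unique, and
have $H^1(\Omega)$-norms at most $C$. Put
\[
\Phi=\Phi(\bx;\bk,\eps):=\LG(\bx)b(\bk)+\eps\tLG(\bx).
\]
The weak form of \eqref{cell} says that
\begin{equation}\label{4.6}
\hb_0[\Phi\bc,\bv]+\hb_1[\bc,\bv]=0,\qquad\bc\in\Cn,\quad\bv\in\widetilde H^1 .
\end{equation}

\subsection{Verification of Condition~\ref{C1}}\label{Ver}
Take $p=(\bk,\eps)$, $\mathcal{P}=\tO\times(0,1]$,
$\mathfrak{d}=f^{-1}\widetilde H^1$, and
\[
\|\bu\|_1=\|f\bu\|_{H^1(\Omega)},\quad
\fb_j[\bu,\bv]=\hb_j[f\bu,f\bv],\quad
E\bc=f^{-1}f_0\bc,\quad Z\bc=f^{-1}\Phi f_0\bc .
\]
Then $B(p)=\cB(\bk,\eps)$ and $E^*\bu=f_0\overline{Gf\bu}$. Part $1^\circ$
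follows from \eqref{3.2}, \eqref{3.3}, and the bounds for $\LG$, $\tLG$. Part
$2^\circ$, with the constant $\cs$ from \eqref{cstar}, follows from
\eqref{4.2}--\eqref{4.4}. Finally, $E^*E=f_0\overline Gf_0=I$ and
$E^*Z=f_0\overline{G\Phi}f_0=0$. The form $\hb_0$ vanishes on constants, and
\eqref{4.6} is the last identity of $3^\circ$.

\section{The effective characteristics}\label{S5}

We now write out \eqref{L} and \eqref{N}, and check that they give the
operators of \cite{M2}. In our case, $L=f_0\widehat Lf_0$ and
$N=f_0\widehat Nf_0$, where
\[
\langle\widehat L\bc,\bc\rangle=\hb_2[\bc,\bc]-\hb_0[\Phi\bc,\Phi\bc],\qquad
\langle\widehat N\bc,\bc\rangle=\hb_1[\Phi\bc,\Phi\bc]+2\Rea\hb_2[\bc,\Phi\bc].
\]

\subsection{The matrix $\widehat L(\bk,\eps)$}
Put $\widetilde g=g(b(\bD)\LG+\mathbf{1}_m)$ and
\[
g^0=\overline{\widetilde g},\qquad
V=\overline{(b(\bD)\LG)^*gb(\bD)\tLG},\qquad
W=\overline{(b(\bD)\tLG)^*gb(\bD)\tLG}.
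\]
These matrices do not change if constants are added to $\LG$ and $\tLG$, so
they agree with those in \cite[\S7]{M2}. Testing the first equation
\eqref{cell} with the columns of $\LG$, we get
$g^0=\overline g-\overline{(b(\bD)\LG)^*gb(\bD)\LG}$. Therefore,
\begin{equation}\label{hatL}
\begin{split}
\widehat L(\bk,\eps)=b(\bk)^*g^0b(\bk)&-\eps\bigl(b(\bk)^*V+V^*b(\bk)\bigr)\\
&+\eps\sum_j\overline{(a_j+a_j^*)}\,k_j+\eps^2(\overline{\cQ}-W+\lambda).
\end{split}
\end{equation}

\subsection{The matrix $\widehat N(\bk,\eps)$}
The formulas for $\hb_1$ and $\hb_2$ give
\begin{equation}\label{hatN}
\begin{split}
\widehat N(\bk,\eps)=2\Rea\Bigl\{&\overline{\Phi^*b(\bk)^*g\,(b(\bD)\Phi+b(\bk))}\\
&+\eps\sum_j\overline{\Phi^*\bigl(a_jD_j\Phi+k_j(a_j+a_j^*)\bigr)}
+\eps^2\,\overline{\Phi^*(\cQ+\lambda)}\Bigr\}.
\end{split}
\end{equation}
This formula is all that the proof needs. To compare it with \cite{M2},
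substitute $\Phi=\LG b(\bk)+\eps\tLG$ and note that
$g(b(\bD)\Phi+b(\bk))=\widetilde gb(\bk)+\eps gb(\bD)\tLG$. Under $\Rea$, any
summand may be replaced by its adjoint. We obtain
$\widehat N=\cN_{11}+\eps\cN_{12}+\eps^2\cN_{21}+\eps^3\cN_{22}$, where
\begin{align*}
\cN_{11}&=2\Rea\bigl\{b(\bk)^*\,\overline{\LG^*b(\bk)^*\widetilde g}\;b(\bk)\bigr\},\\
\cN_{12}&=2\Rea\Bigl\{b(\bk)^*\sum_j\overline{\LG^*a_jD_j\LG}\;b(\bk)
+M_{G,1}(\bk)b(\bk)\Bigr\},\\
\cN_{21}&=2\Rea\Bigl\{\overline{(b(\bD)\tLG)^*gb(\bk)\tLG}+b(\bk)^*T_G
+\sum_jk_j\overline{(a_j+a_j^*)\tLG}\Bigr\},\\
\cN_{22}&=2\Rea\Bigl\{\sum_j\overline{\tLG^*a_jD_j\tLG}
+\overline{\tLG^*(\cQ+\lambda)}\Bigr\},\\
M_{G,1}(\bk)&=\overline{\tLG^*b(\bk)^*\widetilde g}
+\overline{(b(\bD)\tLG)^*gb(\bk)\LG}+\sum_jk_j\overline{(a_j+a_j^*)\LG},\\
T_G&=\sum_j\Bigl(\overline{\LG^*a_jD_j\tLG}+\overline{(D_j\LG)^*a_j^*\tLG}\Bigr)
+\overline{\LG^*(\cQ+\lambda)}.
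\end{align*}
These are the symbols of \cite[Subsection~7.5]{M2}.

\section{Approximation for the operator $fe^{-\cB(\eps)s}f^*$}\label{S6}

\subsection{Approximation with the smoothing operator}
Fix $0<\eps\leqslant1$ and $s\geqslant0$. For $\bxi\in\Rd$, put
$\rho=(|\bxi|^2+\eps^2)^{1/2}$ and
\[
S(\bxi)=f_0e^{-Ls}f_0,\qquad
Y(\bxi)=\int_0^sf_0e^{-L(s-r)}Ne^{-Lr}f_0\,dr,
\]
where $L$ and $N$ are evaluated at $(\bxi,\eps)$. Since
$t(\bxi,\eps)\in\mathcal{P}$ for small $t>0$, homogeneity extends \eqref{1.5}
to all such points. Thus
\begin{equation}\label{6.1}
|S(\bxi)|\leqslant Ce^{-\cs\rho^2s},\qquad
|Y(\bxi)|\leqslant Cs\rho^3e^{-\cs\rho^2s},\qquad
\|\Phi(\cdot\,;\bxi,\eps)\|_{L_2(\Omega)}\leqslant C\rho .
\end{equation}
Let $\Pi$ be the Fourier multiplier whose symbol is the indicator of $\tO$.
Its fiber is the averaging operator $\widehat P\bu=\overline\bu$. Put
$F:=(\LG b(\bD)+\eps\tLG)S(\bD)$ and
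\[
\cK(\eps,s):=F\Pi+(F\Pi)^*-Y(\bD)\Pi,\qquad
\cK^0(\eps,s):=F+F^*-Y(\bD).
\]
The fiber of $F\Pi$ is $\Phi S(\bk)\widehat P$, so this operator is bounded.
We shall see that $F$ is bounded for $s\geqslant1$.

By Subsection~\ref{Ver}, Theorem~\ref{Abs} applies to $\cB(\bk,\eps)$. We have
$fE=f_0$, $E^*f^*=f_0\widehat P$, and $fZ=\Phi f_0$. Hence
$fEe^{-Ls}E^*f^*$ is the fiber of $S(\bD)\Pi$, and $fK(p,s)f^*$ is the fiber
of $\cK(\eps,s)$. Taking the supremum over $\bk\in\tO$, we get
\begin{equation}\label{6.2}
\|fe^{-\cB(\eps)s}f^*-S(\bD)\Pi-\cK(\eps,s)\|
\leqslant C(1+s)^{-1}e^{-\cs\eps^2s/2}.
\end{equation}

\subsection{Elimination of the operator $\Pi$}
Outside $\tO$ we have $|\bxi|\geqslant r_0$. So, by \eqref{6.1},
\begin{equation}\label{6.3}
\|S(\bD)(I-\Pi)\|\leqslant Ce^{-\cs(r_0^2+\eps^2)s}
\leqslant C(1+s)^{-1}e^{-\cs\eps^2s/2}.
\end{equation}
Now let $s\geqslant1$. The fiber of $F(I-\Pi)$ sends
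$\bu=\sum_{\bet\in\widetilde\Gamma}\bu_{\bet}e^{i\langle\bet,\bx\rangle}$ to
\[
\sum_{\bet\neq0}\Phi(\bx;\bk+\bet,\eps)\,S(\bk+\bet)\,\bu_{\bet}\,
e^{i\langle\bet,\bx\rangle}.
\]
The fiber of $Y(\bD)(I-\Pi)$ acts in the same way, with $Y$ in place of
$\Phi S$. Put $\rho_{\bet}^2=|\bk+\bet|^2+\eps^2$. We use
$|\bu_{\bet}|\leqslant\|\bu\|$, the triangle inequality, and \eqref{6.1}. The
norms of both fibers are then at most
\[
C\sum_{\bet\neq0}(\rho_{\bet}+s\rho_{\bet}^3)e^{-\cs\rho_{\bet}^2s}
\leqslant C\sum_{\bet\neq0}e^{-\cs\rho_{\bet}^2s/2}
\leqslant Ce^{-\cs\eps^2s/2}\sum_{\bet\neq0}e^{-\cs|\bet|^2s/8}.
\]
The first step uses
$\rho+s\rho^3\leqslant(s\rho^2)^{1/2}+(s\rho^2)^{3/2}$, and the second uses
\eqref{3.1}. The last sum is at most $Cs^{-1}$, because
$se^{-\cs|\bet|^2s/8}\leqslant C|\bet|^{-2}e^{-\cs|\bet|^2/16}$ for
$s\geqslant1$. Thus $F$ is bounded, and
$\|\cK^0(\eps,s)-\cK(\eps,s)\|\leqslant Cs^{-1}e^{-\cs\eps^2s/2}$. Together
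with \eqref{6.2} and \eqref{6.3}, this gives the following result.

\begin{theorem}\label{Per}
Let the assumptions of \textup{\S\ref{S3}} hold, and let $0<\eps\leqslant1$.
Then, in the $L_2(\Rd;\Cn)$-operator norm,
\begin{align*}
\|fe^{-\cB(\eps)s}f^*-S(\bD)-\cK(\eps,s)\|
&\leqslant C(1+s)^{-1}e^{-\cs\eps^2s/2},&&s\geqslant0,\\
\|fe^{-\cB(\eps)s}f^*-S(\bD)-\cK^0(\eps,s)\|
&\leqslant Cs^{-1}e^{-\cs\eps^2s/2},&&s\geqslant1 .
\end{align*}
\end{theorem}

\section*{Chapter 3. Homogenization of parabolic systems}

\section{Approximation for the operator $f^\eps e^{-\cB_\eps s}(f^\eps)^*$}
\label{S7}

\subsection{The operators}
Let $(T_\eps\bu)(\bx)=\eps^{d/2}\bu(\eps\bx)$; this operator is unitary in
$L_2(\Rd;\Cn)$. The form of \eqref{0.1} is
$\eps^{-2}\hb(\eps)[T_\eps\bu,T_\eps\bu]$, with $\cQ^\eps$ understood as the
measure $\mu^\eps(\Delta)=\eps^d\mu(\eps^{-1}\Delta)$. Accordingly,
\[
\cB_\eps=(f^\eps)^*\widehat{\cB}_\eps f^\eps=\eps^{-2}T_\eps^*\cB(\eps)T_\eps .
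\]
Using \eqref{hatL} and \eqref{hatN}, we define the DO's
\[
\cB^0:=f_0\widehat L(\bD,1)f_0,\qquad\cN:=\widehat N(\bD,1),
\]
which have constant coefficients. Let $\Pi_\eps$ be the Fourier multiplier
whose symbol is the indicator of $\tO/\eps$. The corrector is
\begin{equation}\label{corr}
\begin{split}
\cK_\eps(s):={}&(\LG^\eps b(\bD)+\tLG^\eps)f_0e^{-\cB^0s}f_0\Pi_\eps
+\bigl((\LG^\eps b(\bD)+\tLG^\eps)f_0e^{-\cB^0s}f_0\Pi_\eps\bigr)^*\\
&-\int_0^sf_0e^{-\cB^0(s-r)}f_0\,\cN f_0e^{-\cB^0r}f_0\Pi_\eps\,dr .
\end{split}
\end{equation}
Let $\cK^0_\eps(s)$ be the same expression with $I$ in place of $\Pi_\eps$.

\subsection{The main theorem}
The map $X\mapsto T_\eps^*XT_\eps$ takes $\bD$ to $\eps\bD$ and $\Pi$ to
$\Pi_\eps$. It takes multiplication by $\varphi$ to multiplication by
$\varphi^\eps$. By homogeneity, it therefore takes $L(\bD,\eps)$ to
$\eps^2\cB^0$, $\widehat N(\bD,\eps)$ to $\eps^3\cN$, and
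$\LG b(\bD)+\eps\tLG$ to $\eps(\LG^\eps b(\bD)+\tLG^\eps)$. After rescaling
the variable of integration, we get
\[
T_\eps^*\cK(\eps,\eps^{-2}s)T_\eps=\eps\cK_\eps(s),\qquad
T_\eps^*\cK^0(\eps,\eps^{-2}s)T_\eps=\eps\cK^0_\eps(s).
\]
Thus Theorem~\ref{Per}, taken at time $\eps^{-2}s$, is exactly the following
statement.

\begin{theorem}[{cf.\ \cite[Theorem~10.2]{M2}}]\label{Main}
Let the assumptions of \textup{\S\ref{S3}} hold, and let $0<\eps\leqslant1$.
For $s\geqslant0$,
\[
\bigl\|f^\eps e^{-\cB_\eps s}(f^\eps)^*-f_0e^{-\cB^0s}f_0-\eps\cK_\eps(s)
\bigr\|_{L_2(\Rd)\to L_2(\Rd)}\leqslant C\eps^2(s+\eps^2)^{-1}e^{-\cs s/2}.
\]
For $s\geqslant\eps^2$,
\[
\bigl\|f^\eps e^{-\cB_\eps s}(f^\eps)^*-f_0e^{-\cB^0s}f_0-\eps\cK^0_\eps(s)
\bigr\|_{L_2(\Rd)\to L_2(\Rd)}\leqslant C\eps^2s^{-1}e^{-\cs s/2}.
\]
Here $\cs$ is given by \eqref{cstar}, and $C$ depends only on the data
\eqref{data}.
\end{theorem}

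\subsection{Application to the Cauchy problem}
The substitution $\bu_\eps=f^\eps\bv_\eps$ turns \eqref{0.2} into
$\partial_s\bv_\eps=-\cB_\eps\bv_\eps$,
$\bv_\eps|_{s=0}=(f^\eps)^*\boldsymbol{\phi}$. In the same way,
$\bu_0=f_0e^{-\cB^0s}f_0\boldsymbol{\phi}$ solves the effective problem
$\overline G\partial_s\bu_0=-\widehat L(\bD,1)\bu_0$,
$\overline G\bu_0|_{s=0}=\boldsymbol{\phi}$. Hence, for $s\geqslant\eps^2$,
\[
\|\bu_\eps(\cdot,s)-\bu_0(\cdot,s)-\eps\cK_\eps^0(s)\boldsymbol{\phi}\|_{L_2(\Rd)}
\leqslant C\eps^2s^{-1}e^{-\cs s/2}\|\boldsymbol{\phi}\|_{L_2(\Rd)} .
\]

\begin{thebibliography}{BSTW}

\bibitem[BeLP]{BeLP} A.~Bensoussan, J.-L.~Lions, G.~Papanicolaou,
\textit{Asymptotic analysis for periodic structures}, North-Holland, 1978.

\bibitem[BSu1]{BSu1} M.~Sh.~Birman, T.~A.~Suslina, \textit{Second order
periodic differential operators. Threshold properties and homogenization},
Algebra i Analiz \textbf{15} (2003), no.~5, 1--108.

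\bibitem[BSu2]{BSu2} M.~Sh.~Birman, T.~A.~Suslina, \textit{Homogenization with
corrector term for periodic elliptic differential operators}, Algebra i Analiz
\textbf{17} (2005), no.~6, 1--104.

\bibitem[BSTW]{BSTW} J.~H.~Bramble, A.~H.~Schatz, V.~Thom\'ee, L.~B.~Wahlbin,
\textit{Some convergence estimates for semidiscrete Galerkin type
approximations for parabolic equations}, SIAM J. Numer. Anal. \textbf{14}
(1977), 218--241.

\bibitem[CKS]{CKS} S.~Cooper, I.~V.~Kamotski, V.~P.~Smyshlyaev,
\textit{Quantitative multiscale operator-type approximations for
asymptotically degenerating spectral problems}, arXiv:2307.13151.

\bibitem[LZ]{LZ} Y.-S.~Lim, J.~\v{Z}ubrini\'c, \textit{An operator-asymptotic
approach to periodic homogenization for equations of linearized elasticity},
arXiv:2308.00594.

\bibitem[M1]{M1} Yu.~M.~Meshkova, \textit{Homogenization of the Cauchy problem
for parabolic systems with periodic coefficients}, St.~Petersburg Math. J.
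\textbf{25} (2014), 981--1019.

\bibitem[M2]{M2} Yu.~M.~Meshkova, \textit{Homogenization of periodic parabolic
systems in the $L_2(\mathbb{R}^d)$-norm with the corrector taken into
account}, St.~Petersburg Math. J. \textbf{31} (2020), 675--718;
arXiv:2002.02478.

\bibitem[M3]{M3} Yu.~M.~Meshkova, \textit{Note on quantitative homogenization
results for parabolic systems in $\mathbb{R}^d$}, arXiv:1912.12547.

\bibitem[P1]{P1} S.~E.~Pastukhova, \textit{On resolvent approximations of
elliptic differential operators with periodic coefficients}, arXiv:2001.01701.

\bibitem[P2]{P2} S.~E.~Pastukhova, \textit{$L^2$-estimates of error in
homogenization of parabolic equations with correctors taken into account},
Sovrem. Mat. Fundam. Napravl. \textbf{69} (2023), no.~1, 134--151.

\bibitem[Su1]{Su04} T.~A.~Suslina, \textit{On homogenization of periodic
parabolic systems}, Funktsional. Anal. i Prilozhen. \textbf{38} (2004), no.~4,
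86--90.

\bibitem[Su2]{Su10} T.~A.~Suslina, \textit{Homogenization in the Sobolev class
$H^1(\mathbb{R}^d)$ for second order periodic elliptic operators with the
inclusion of first order terms}, Algebra i Analiz \textbf{22} (2010), no.~1.

\bibitem[Su3]{Su13} T.~A.~Suslina, \textit{Approximation of the resolvent of a
two-parametric quadratic operator pencil near the bottom of the spectrum},
Algebra i Analiz \textbf{25} (2013), no.~5.

\bibitem[Su4]{Su14} T.~A.~Suslina, \textit{Homogenization of elliptic systems
with periodic coefficients: operator error estimates in $L_2(\mathbb{R}^d)$
with corrector taken into account}, Algebra i Analiz \textbf{26} (2014), no.~4.

\bibitem[Th]{Th} V.~Thom\'ee, \textit{Galerkin finite element methods for
parabolic problems}, 2nd ed., Springer, 2006.

\bibitem[V]{V} E.~S.~Vasilevskaya, \textit{Homogenization with a corrector for
a parabolic Cauchy problem with periodic coefficients}, Algebra i Analiz
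\textbf{21} (2009), no.~1, 3--60.

\bibitem[ZhKO]{ZhKO} V.~V.~Zhikov, S.~M.~Kozlov, O.~A.~Oleinik,
\textit{Homogenization of differential operators and integral functionals},
Springer, 1994.

\bibitem[ZhP]{ZhP} V.~V.~Zhikov, S.~E.~Pastukhova, \textit{Estimates of
homogenization for a parabolic equation with periodic coefficients}, Russ. J.
Math. Phys. \textbf{13} (2006), 224--237.

\end{thebibliography}

\end{document}
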